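\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Transverse Reeb flows from leafwise expanding vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zung proved that a co-oriented $C^2$ foliation of a closed, oriented 3-manifold can be perturbed to a contact structure with transverse Reeb flow exactly when it has no invariant transverse measure. We give a short, self-contained proof which does not use Brownian motion. Sullivan's duality provides a flow that expands area in the leaves. This flow already has the property needed for the perturbation, except at finitely many repelling periodic orbits, and these are corrected by adding a leafwise gradient. The argument only requires the tangent plane field to be $C^1$.
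\end{abstract}

\maketitle

\section{Introduction}

Eliashberg and Thurston showed that, apart from the foliation of $S^1\times S^2$ by spheres, every co-oriented $C^2$ foliation of a closed, oriented 3-manifold is a $C^0$ limit of contact structures \cite{ET}. Colin and Honda, who built controlled Reeb flows from sutured hierarchies \cite{CH}, asked when the Reeb flow of such an approximation can be made transverse to the foliation. Closed Reeb orbits are then transversals to a taut foliation, so none of them is contractible.

An invariant transverse measure rules this out, by Stokes' theorem. Zung proved that nothing else does \cite[Theorem 1]{Zung}. See \cite{Mas24} for an application to Liouville pairs and \cite{Mas26} for a survey. The purpose of this paper is to give an elementary proof of Zung's theorem, in the following form.

\begin{thm}\label{thm:main}
Let $\F$ be a co-oriented foliation of a closed, oriented 3-manifold $M$. Suppose that the plane field $T\F$ is $C^1$, as is the case when $\F$ is a $C^2$ foliation. The following are equivalent.
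\begin{enumerate}
\item $\F$ has no invariant transverse measure.
\item There are $C^1$ one-forms $\tau$ and $\beta$ with $\ker\tau=T\F$ such that, for all small $\eps>0$, the form $\tau+\eps\beta$ is a positive contact form with Reeb flow transverse to $\F$.
\item $T\F$ is a $C^0$ limit of kernels of smooth positive contact forms with Reeb flows transverse to $\F$.
\item Some contact form on $M$ has Reeb flow transverse to $\F$.
\end{enumerate}
\end{thm}

Combined with a smoothing theorem of Hart, this also settles the $C^{\infty,1}$ case of the first question at the end of \cite{Zung}.

\begin{cor}\label{cor:C1}
Conditions (1), (3) and (4) are equivalent for every co-oriented $C^1$ foliation of a closed, oriented 3-manifold.
\end{cor}

The proof in \cite{Zung} begins with the theorem of Deroin and Kleptsyn that holonomy contracts exponentially along leafwise Brownian paths \cite{DK}. It then diffuses a transverse measure until it is strictly log superharmonic, using heat kernel estimates to control its transverse regularity. The form $\beta$ is read off from this measure.

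We work in the opposite order, choosing the direction of $\beta$ first. By a classical observation of Sullivan \cite{Sul}, condition (1) gives a vector field tangent to $\F$ whose flow expands the area of leaves. Such a flow yields the desired perturbation if, on average, it expands the leaves faster than it separates them. An ergodic measure which violates this condition expands in \emph{both} directions normal to the flow, so it lives on a repelling periodic orbit. There are only finitely many offending orbits. We make each one repel more strongly within its leaf, and this creates no new recurrence. The outside results used are the Hahn--Banach theorem, Brouwer's fixed point theorem, and basic ergodic theory (Birkhoff's theorem, Poincar\'e recurrence and ergodic decomposition).

Several ingredients are not new. Linear perturbations $\tau+\eps\beta$ come from \cite{ET}, and the two inequalities we need $\tau$ and $\beta$ to satisfy are those of \cite{Zung}. Expressing contact conditions through the expansion rates of a flow is familiar from the theory of Anosov flows \cite{Mit,Hoz}. That an ergodic measure with only positive exponents is periodic is a standard fact of Pesin theory \cite[Corollary S.5.2]{KH}, with versions for $C^1$ flows in \cite{Ara} and \cite[Proposition 9.1]{CY}. Those versions assume that the zeros of the vector field are nondegenerate, which ours are not, so we include a proof. It uses Liao's idea of measuring distances relative to the speed of the flow \cite{Liao}. The contribution of this paper is the reduction of Theorem~\ref{thm:main} to finitely many periodic orbits, together with their correction.

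\section{Examples}

Two local models show what is needed of the flow. In both, $X$ is a vector field tangent to $\F=\ker\tau$, the form $\omega$ is an area form on the leaves, and $\beta=\iota_X\omega$.

\begin{ex}[an Anosov model]
This is Example 2 of \cite{Zung}. On $\{(x,y,z)\mid y>0\}$ take $\tau=y\,dz$, $\omega=y^{-2}dx\wedge dy$ and $X=-y\,\partial_y$. The flow expands $\omega$ at rate $1$ and expands $\tau$ at rate $-1$. For $\alpha=\tau+\eps\beta$ we find $d\alpha=\eps\omega$ on leaves and $\alpha\wedge d\alpha=2\eps\,\tau\wedge\omega$. The coefficient $2$ is the difference of the two rates.
\end{ex}

\begin{ex}[a repelling orbit]\label{ex:repel}
On $S^1\times\R^2$ with coordinates $\theta,y,z$, fix $p,q>0$ and take
\[
\tau=dz-qz\,d\theta,\qquad \omega=d\theta\wedge dy,\qquad X=\partial_\theta+py\,\partial_y+qz\,\partial_z .
\]
Now $d\alpha=\eps p\,\omega$ on leaves and $\alpha\wedge d\alpha=\eps(p-q)\,\tau\wedge\omega$. So $\alpha$ fails to be a positive contact form when $p\le q$. Adding $Ny\,\partial_y$ to $X$ replaces $p$ by $p+N$ and leaves $q$ alone, which cures the problem for large $N$. We will see that orbits like $\{y=z=0\}$ are the only problem that ever occurs.
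\end{ex}

\section{Preliminaries}

\subsection{Conventions}
We may assume that $M$ is connected. Fix a $C^1$ one-form $\tau$ with $\ker\tau=T\F$. Integrability means that $\tau\wedge d\tau=0$, or equivalently that $d\tau$ vanishes on $T\F$. Orient the leaves so that a 2-form $\omega$ is positive on $T\F$ exactly when $\tau\wedge\omega>0$.

A 1-form $\alpha$ is a \emph{positive contact form} if $\alpha\wedge d\alpha>0$. Its Reeb field spans the kernel of $d\alpha$. Hence the Reeb flow is transverse to $\F$ exactly when $d\alpha|_{T\F}$ is nowhere zero.

We embed $M$ smoothly in a Euclidean space and use the induced Riemannian metric. The Euclidean norm is written $|\cdot|$.

\subsection{Invariant transverse measures}
An \emph{invariant transverse measure} is a nonzero, locally finite Borel measure on transversals which is preserved by holonomy. We recall the proof of the following lemma, which only needs $C^1$ foliation charts.

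\begin{lem}[Sullivan \cite{Sul}]\label{lem:sullivan}
$\F$ has no invariant transverse measure if and only if there is a smooth 1-form $\beta_0$ with $d\beta_0>0$ on $T\F$.
\end{lem}

\begin{proof}
Given an invariant transverse measure $\nu$, we can integrate a 2-form over plaques and then against $\nu$, using a partition of unity \cite{RS}. The result is positive for forms positive on $T\F$, and is zero for exact forms by Stokes' theorem. So $\beta_0$ cannot exist.

Conversely, suppose there is no $\beta_0$. In the space of continuous sections of $\Lambda^2T^*\F$, the subspace of restrictions of smooth exact forms misses the open convex cone of positive sections. By Hahn--Banach, some nonzero positive functional $m$ vanishes on this subspace. In a foliation chart with leaves $z=\text{const}$, the functional $f\mapsto m(f\,dx\wedge dy)$ is a measure. For compactly supported $C^1$ functions $f$, the forms $df\wedge dx$ and $df\wedge dy$ are uniform limits of smooth exact forms, so $m$ vanishes on them. Thus the measure has zero derivative in the $x$ and $y$ directions, and it equals $dx\,dy\otimes\nu(dz)$ for some $\nu$. Since $m$ is globally defined, the measures $\nu$ agree under changes of chart.
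\end{proof}

\subsection{Expansion rates}
Fix a $C^1$ two-form $\omega$ which is positive on $T\F$. Let $X$ be a $C^1$ vector field tangent to $\F$, with flow $\phi_t$. Define continuous functions $a_X$ and $b_X$ on $M$ by
\begin{equation}\label{eq:rates}
d(\iota_X\omega)|_{T\F}=a_X\,\omega|_{T\F},\qquad \iota_Xd\tau=b_X\,\tau .
\end{equation}
Thus $a_X$ is the leafwise divergence of $X$, and $b_X$ is the rate at which $X$ separates nearby leaves. Both depend linearly on $X$, and $b_X$ vanishes wherever $X$ does. By Cartan's formula,
\begin{equation}\label{eq:flow}
\phi_t^*\tau=\exp\Big(\int_0^t b_X\circ\phi_s\,ds\Big)\tau,\qquad
\phi_t^*\omega|_{T\F}=\exp\Big(\int_0^t a_X\circ\phi_s\,ds\Big)\omega|_{T\F}.
\end{equation}
Replacing $\omega$ by $e^f\omega$ and $\tau$ by $e^g\tau$ changes $a_X$ to $a_X+Xf$ and $b_X$ to $b_X+Xg$.

By an \emph{invariant} or \emph{ergodic measure of $X$} we always mean a probability measure on $M$. For such a measure $\mu$, set
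\[
A_X(\mu)=\int a_X\,d\mu,\qquad B_X(\mu)=\int b_X\,d\mu .
\]
Recall that $\int Xf\,d\mu=0$ for every $C^1$ function $f$. We write $\mu_\gamma$ for the invariant measure on a periodic orbit $\gamma$.

\subsection{Averaging}
The next lemma is the usual way to turn an inequality between averages into a pointwise one.

\begin{lem}\label{lem:average}
Let $h$ be a continuous function with $\int h\,d\mu>0$ for every ergodic measure $\mu$ of $X$. Then $h+Xg>0$ for some $C^1$ function $g$.
\end{lem}

\begin{proof}
By ergodic decomposition the hypothesis holds for all invariant measures. These form a compact set, so it also holds for some smooth function $k\le h$. For some $T>0$ the average $k_T=\frac1T\int_0^Tk\circ\phi_t\,dt$ is positive everywhere. Otherwise, a weak limit of longer and longer orbit segments would be an invariant measure with $\int k\,d\mu\le0$. Put $g=\int_0^T(1-t/T)\,k\circ\phi_t\,dt$. Integrating by parts gives $Xg=k_T-k$, so $h+Xg\ge k_T>0$.
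\end{proof}

\section{Existence of transverse Reeb flows}

We first state the property of a flow which produces the perturbation. We then show that an area expanding flow can only fail to have it on repelling periodic orbits, and finally we correct those orbits.

\subsection{A criterion}

\begin{prop}\label{prop:criterion}
Let $X$ be a $C^1$ vector field tangent to $\F$ such that
\begin{equation}\label{eq:good}
A_X(\mu)>\max\{0,B_X(\mu)\}\quad\text{for every ergodic measure $\mu$ of $X$.}
\end{equation}
Then condition (2) of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:average} we can rescale $\omega$ so that $a_X>0$ everywhere. This does not change $A_X$. Applying the lemma again, to $a_X-b_X$, we can then rescale $\tau$ so that $a_X>b_X$ everywhere.

Let $\beta=\iota_X\omega$. By \eqref{eq:rates}, $\tau\wedge d\beta=a_X\,\tau\wedge\omega$. Contracting the identity $\omega\wedge d\tau=0$ with $X$ gives $\beta\wedge d\tau=-b_X\,\tau\wedge\omega$. So $\alpha=\tau+\eps\beta$ satisfies
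\[
\alpha\wedge d\alpha=\eps(a_X-b_X)\,\tau\wedge\omega+\eps^2\beta\wedge d\beta,
\qquad d\alpha|_{T\F}=\eps\,a_X\,\omega|_{T\F}.
\]
Both are positive for small $\eps>0$.
\end{proof}

\subsection{Measures which expand in both directions}

Call a periodic orbit $\gamma$ of period $L$ \emph{repelling} if both eigenvalues of the map induced by $D\phi_L$ on $T_xM/\R X(x)$, for $x\in\gamma$, have modulus greater than $1$.

\begin{prop}\label{prop:periodic}
Let $X$ be a $C^1$ vector field tangent to $\F$, and let $\mu$ be an ergodic measure of $X$ with $A_X(\mu)>0$ and $B_X(\mu)>0$. Then $\mu=\mu_\gamma$ for a repelling periodic orbit $\gamma$.
\end{prop}

We will run time backwards. Put $Y=-X$ and $\psi_t=\phi_{-t}$. When $Y(x)\ne0$, let $P_x^t$ be the derivative $D\psi_t(x)$ followed by orthogonal projection to the plane normal to $Y(\psi_tx)$. The following lemma says that $P^t_x$ governs nearby orbits, after a small adjustment of time.

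\begin{lem}\label{lem:step}
Given $T\ge1$ and $\eta>0$, there is $\delta>0$ with the following property. If $x,y\in M$ satisfy $Y(x)\neq0$ and $|y-x|\le\delta|Y(x)|$, then there is $s=s(x,y)\in[-\frac12,\frac12]$, depending continuously on $y$, such that
\[
|\psi_{T+s}(y)-\psi_T(x)|\le(\|P_x^T\|+\eta)\,|y-x| .
\]
\end{lem}

\begin{proof}
Write $r=|y-x|$, $x'=\psi_T(x)$ and $y'=\psi_T(y)$. All estimates below are uniform in $x$ and $y$. Let $w$ be the orthogonal projection of $y-x$ to $T_xM$, and define $s$ by
\[
D\psi_T(w)=P_x^Tw-sY(x').
\]
Since $Y\circ\psi_t=D\psi_t(Y)$, the speed $|Y|$ changes by a bounded factor in bounded time. As $|s|\,|Y(x')|=O(r)$, it follows that $s=O(\delta)$. Because $\psi_T$ is $C^1$ and $M$ is compact,
\[
y'-x'=P_x^Tw-sY(x')+o(r).
\]
For $|u|\le|s|$ we have
\[
|\psi_u(y')-x'|\le|\psi_u(y')-\psi_u(x')|+|\psi_u(x')-x'|=O(r)+O(|s|\,|Y(x')|)=O(r).
\]
Since $Y$ is Lipschitz, this gives
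\[
\psi_s(y')-y'=\int_0^sY(\psi_uy')\,du=sY(x')+O(\delta r).
\]
Adding, $\psi_{T+s}(y)-x'=P_x^Tw+o(r)+O(\delta r)$. Finally $|w|\le r\le\delta\max|Y|$, so the error is at most $\eta r$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Write $A=A_X(\mu)$ and $B=B_X(\mu)$. The zero set of $X$ is invariant and $b_X$ vanishes on it. Since $\mu$ is ergodic and $B>0$, this set has measure zero.

\emph{The linear flow contracts.} Away from the zeros, use orthonormal frames $e_0,e_1,e_2$ in which $e_0=Y/|Y|$, the pair $e_0,e_1$ is a positive basis of $T\F$, and $\tau(e_2)>0$. In these frames $D\psi_t(x)$ is upper triangular, with positive diagonal entries $d_0(t),d_1(t),d_2(t)$, and $P_x^t$ is given by its lower right $2\times2$ block.

We have $d_0(t)=|Y(\psi_tx)|/|Y(x)|$. The derivative of $\log|Y|$ along the flow is bounded, so by Birkhoff's theorem $\frac1t\log d_0(t)$ converges for almost every $x$. By recurrence the limit is $0$. By \eqref{eq:flow}, $d_0d_1$ and $d_2$ agree up to bounded factors with the exponentials of $-\int_0^ta_X(\psi_sx)\,ds$ and $-\int_0^tb_X(\psi_sx)\,ds$. Hence, for almost every $x$,
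\begin{equation}\label{eq:exponents}
|Y(\psi_tx)|=e^{o(t)},\qquad d_1(t)=e^{-At+o(t)},\qquad d_2(t)=e^{-Bt+o(t)}.
\end{equation}
For an integer $n$, the off-diagonal entry of the block $P_x^n$ is
\[
\sum_{k=0}^{n-1}\frac{d_1(n)}{d_1(k+1)}\,c_k\,d_2(k),
\]
where $c_k$ is the off-diagonal entry of $P^1_{\psi_kx}$. The $c_k$ are bounded, so \eqref{eq:exponents} gives
\[
\limsup_{n\to\infty}\tfrac1n\log\|P_x^n\|\le-\min\{A,B\}<0 .
\]
The functions $\frac1n\log\|P_x^n\|$ are uniformly bounded. By Fatou's lemma, $\int\log\|P_x^T\|\,d\mu<0$ for some integer $T\ge1$. Fix $\eta>0$ so small that $\int\log(\|P_x^T\|+\eta)\,d\mu<0$, and take $\delta$ from Lemma~\ref{lem:step}.

\emph{Closing an orbit.} Put $x_n=\psi_{nT}(x)$ and $q_n=\prod_{k=0}^{n-1}(\|P^T_{x_k}\|+\eta)$. By Birkhoff's theorem for $\psi_T$, the sequence $q_n$ decays exponentially for a set of $x$ of positive measure. Choose $x$ in this set which satisfies \eqref{eq:exponents}, is recurrent under $\psi_T$, and whose orbit under $\psi_t$ equidistributes to $\mu$. Since $q_n/|Y(x_n)|\to0$, there is $\rho>0$ with
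\[
\rho\,q_n\le\delta\,|Y(x_n)|\quad\text{for all }n\ge0 .
\]
Shrink $\rho$ so that $D=\{y\in M: |y-x|\le\rho\}$ is a closed 3-ball. Applying Lemma~\ref{lem:step} inductively, we obtain continuous functions $t_n\colon D\to[n/2,\infty)$ with
\begin{equation}\label{eq:shadow}
|\psi_{t_n(y)}(y)-x_n|\le\rho\,q_n\quad\text{for all }y\in D\text{ and }n\ge0 .
\end{equation}
Choose $n\geq1$ with $q_n<1/2$ and $|x_n-x|<\rho/2$. Then $y\mapsto\psi_{t_n(y)}(y)$ maps $D$ into itself, so it has a fixed point by Brouwer's theorem. The orbit $\gamma$ of this fixed point is compact. By \eqref{eq:shadow}, the distance from $x_n$ to $\gamma$ tends to zero, and since $x$ is recurrent we get $x\in\gamma$. As $Y(x)\ne0$, the orbit $\gamma$ is periodic, and $\mu=\mu_\gamma$.

If $L$ is the period, the triangular form and \eqref{eq:flow} show that the eigenvalues of $D\phi_L$ on $T_xM/\R X(x)$ are $e^{AL}$ and $e^{BL}$. So $\gamma$ is repelling.
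\end{proof}

\subsection{Correcting the repelling orbits}

To imitate Example~\ref{ex:repel}, we use Lyapunov's classical quadratic function.

\begin{lem}\label{lem:lyapunov}
A repelling periodic orbit $\gamma$ of a $C^1$ vector field $X$ has arbitrarily small open neighbourhoods $U$ for which there is a $C^2$ function $V$ on $M$ such that:
\begin{itemize}
\item $XV>0$ on $U\setminus\gamma$;
\item along $\gamma$, we have $dV=0$ and the Hessian of $V$ is positive semidefinite of rank two;
\item $V$ and its first two derivatives vanish at every point outside $U$.
\end{itemize}
\end{lem}

\begin{proof}
The orbit is a $C^2$ curve in an oriented manifold, so it has $C^2$ tubular coordinates $(\theta,w)\in\R/L\Z\times\R^2$ in which $\gamma=\{w=0\}$ and $X$ reads
\[
\dot\theta=1+O(|w|),\qquad \dot w=C(\theta)w+o(|w|),
\]
with $C$ continuous. Let $\Phi(t,\theta)$ be the solution matrix of $w'(t)=C(t)w(t)$ from time $\theta$ to time $t$. It decays exponentially as $t\to-\infty$, because $\gamma$ is repelling. The matrix
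\[
S(\theta)=\int_{-\infty}^\theta\Phi(t,\theta)^\top\Phi(t,\theta)\,dt
\]
is $C^1$, $L$-periodic and positive definite, and it satisfies $S'+C^\top S+SC=I$. Replace $S$ by a smooth symmetric matrix function, so $C^1$ close that both $S$ and $S'+C^\top S+SC$ remain positive definite. Then $Q=w^\top S(\theta)w$ satisfies
\[
XQ=w^\top(S'+C^\top S+SC)w+o(|w|^2)>0
\]
for small $w\neq0$. Take $U=\{Q<c\}$ for small $c>0$. Let $V=\chi\circ Q$ on $U$ and $V=0$ elsewhere, where $\chi$ is smooth, $\chi'>0$ on $(-\infty,c)$, and $\chi=0$ on $[c,\infty)$.
\end{proof}

\begin{prop}\label{prop:correct}
Suppose there is a $C^1$ vector field $X$ tangent to $\F$ with $a_X=1$. Then there is a $C^1$ vector field tangent to $\F$ which satisfies \eqref{eq:good}.
\end{prop}

\begin{proof}
Call an ergodic measure $\mu$ of $X$ \emph{bad} if $B_X(\mu)\ge1$. These are exactly the measures which violate \eqref{eq:good}. By Proposition~\ref{prop:periodic}, each one is carried by a repelling periodic orbit, which we also call bad.

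\emph{There are finitely many bad orbits.} Otherwise, some sequence of distinct bad measures $\mu_n$ converges weakly to an invariant measure $\mu$ with $B_X(\mu)\ge1$. In the ergodic decomposition of $\mu$, almost every component is supported in $\supp\mu$, and a set of components of positive measure is bad. So $\supp\mu$ contains a bad orbit $\gamma$. Take $U$ and $V$ from Lemma~\ref{lem:lyapunov}. Since $XV\ge0$ and $\int XV\,d\mu_n=0$, we have $\mu_n(U\setminus\gamma)=0$. But $\mu(U)>0$, so $\mu_n(U)>0$ for large $n$. This forces $\mu_n=\mu_\gamma$ for all large $n$, a contradiction.

\emph{The correction.} Let $\Gamma$ be the union of the bad orbits. Apply Lemma~\ref{lem:lyapunov} to each of them, with disjoint neighbourhoods. Let $U$ now be the union of these neighbourhoods and $V$ the sum of the functions. Let $W$ be the orthogonal projection of $\nabla V$ to $T\F$, which is a $C^1$ vector field.

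Outside $U$, both $W$ and its derivative vanish, so $a_W=b_W=0$ there. On $\Gamma$ we have $W=0$, so $b_W=0$, and $a_W$ is the trace of the Hessian of $V$ restricted to $T\F$. This trace is positive, because the Hessian is positive semidefinite with a one-dimensional kernel. Choose $N>0$ so large that
\[
1+N\int a_W\,d\mu_\gamma>B_X(\mu_\gamma)\quad\text{for every bad orbit }\gamma,
\]
and set $X'=X+NW$.

Let $\mu$ be an ergodic measure of $X'$. The function
\[
X'V=XV+N|W|^2
\]
is positive on the open set $U\setminus\Gamma$ and zero elsewhere, and its integral against $\mu$ vanishes. So $\supp\mu$ is disjoint from $U\setminus\Gamma$. Hence $X'=X$ on $\supp\mu$, and $\mu$ is also an ergodic measure of $X$. If $\mu$ is bad, it satisfies \eqref{eq:good} for $X'$ by the choice of $N$. If not, then $\mu(\Gamma)=0$ by ergodicity, so $\mu(U)=0$. In that case $A_{X'}(\mu)=1$ and $B_{X'}(\mu)=B_X(\mu)<1$, and \eqref{eq:good} holds again.
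\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Take $\beta_0$ from Lemma~\ref{lem:sullivan} and use $\omega=d\beta_0$. Since $\omega$ is nondegenerate on $T\F$, there is a unique vector field $X$ tangent to $\F$ with $\iota_X\omega=\beta_0$ on $T\F$, and it is $C^1$. The difference $\iota_X\omega-\beta_0$ is a $C^1$ multiple of $\tau$, so its exterior derivative vanishes on $T\F$. Therefore $a_X=1$. Propositions~\ref{prop:correct} and~\ref{prop:criterion} now give (2).

Being a positive contact form with $d\alpha|_{T\F}$ nowhere zero is a $C^1$ open condition on $\alpha$. So (2) implies (3), by smoothing $\tau+\eps\beta$. Clearly (3) implies (4). Finally, if $\alpha$ is as in (4), then $d\alpha$ has constant sign on $T\F$. A smoothing of $\alpha$ or $-\alpha$ can serve as $\beta_0$ in Lemma~\ref{lem:sullivan}, which gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C1}]
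The implications (3)$\Rightarrow$(4)$\Rightarrow$(1) are proved as above. Assume (1). Hart's theorem \cite{Hart} states that a $C^1$ foliation is carried by some $C^1$ diffeomorphism $h$ to a foliation whose tangent plane field is $C^1$. The foliation $h(\F)$ has no invariant transverse measure. Orient the target so that $h$ preserves orientation, and let $\alpha$ be a smooth contact form given by (3) for $h(\F)$. Let $h_1$ be a smooth diffeomorphism $C^1$ close to $h$. Then $h_1^*\alpha$ is a smooth positive contact form. It is uniformly close to $h^*\alpha$, and its derivative is uniformly close to $h^*d\alpha$. So its kernel is close to $T\F$, and its derivative is nowhere zero on $T\F$.
\end{proof}

\section{Questions}

\begin{itemize}
\item The $C^{\infty,0}$ case of Zung's question is not addressed here, since the rate $b_X$ requires differentiable holonomy. Suppose that a foliation with continuous tangent plane field admits an exact 2-form positive on its leaves. Is there a topological substitute for Proposition~\ref{prop:periodic}?

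\item Zung also asks about leafwise symplectic foliations in higher dimensions. We used that the leaves are surfaces to deduce, from expansion of area, that the flow expands in every leafwise direction normal to itself. In higher dimensions, measures violating the analogue of \eqref{eq:good} may be of saddle type within the leaves. Can they still be corrected?
\end{itemize}

\end{document}
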